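\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Lsc}{Lsc}

\title{The locally compact groups that act on the pseudo-arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54F15, 54H15; Secondary 22D05, 46L85}
\keywords{Pseudo-arc, chainable continua, group actions, AI-algebras}

\begin{document}

\begin{abstract}
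We prove that a second countable locally compact group acts effectively on the pseudo-arc if and only if it is totally disconnected. In particular, the homeomorphism group of the pseudo-arc contains every countable group and every metrizable profinite group. This removes the solvability assumption from a theorem of Lewis from 1985, and determines the compact metrizable groups that act faithfully on unital commutative AI-algebras without nontrivial projections.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Bing \cite{Bin51}, there is exactly one nondegenerate continuum that is both chainable and hereditarily indecomposable. This space, the pseudo-arc $\PP$, is an inverse limit of arcs, but it has far more symmetry than an arc. For example, it is homogeneous \cite{Bin48}.

The difference is already visible for finite groups. A finite group acting effectively on an arc has at most two elements. In contrast, Lewis constructed homeomorphisms of $\PP$ of every finite period \cite{Lew83}, and then showed that inverse limits of sequences of finite solvable groups act effectively on $\PP$ \cite{Lew85}; see also the survey \cite{Lew99}. His work left open whether solvability is needed, that is, whether every finite group, or every zero-dimensional compact metrizable group, acts effectively on $\PP$. We are not aware of an earlier effective action of a nonsolvable finite group on any chainable continuum.

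In this paper we answer both questions affirmatively, and we solve the corresponding problem for locally compact groups. All actions are jointly continuous.

\begin{thmIntro}[\ref{thm:Main}]\label{intro:Main}
Let $G$ be a second countable locally compact group. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is totally disconnected.
\item $G$ acts effectively on $\PP$.
\item $G$ acts on $\PP$ fixing one point and freely on its complement.
\item $G$ is topologically isomorphic to a closed subgroup of $\Homeo(\PP)$.
\end{enumerate}
\end{thmIntro}

Thus every countable group embeds in $\Homeo(\PP)$. Condition (iii) is optimal, since every self-map of $\PP$ has a fixed point \cite{Ham51}. The actions that we build are also universal in the following sense.

\begin{thmIntro}[\ref{thm:Universal}]
Let $G$ be a second countable, totally disconnected, locally compact group. There is an action of $G$ on $\PP$ in which every free action of $G$ on a zero-dimensional compact metric space embeds equivariantly.
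\end{thmIntro}

Chainability also appears in Vilalta's study \cite{Vil21} of unital commutative AI-algebras. There, being an inverse limit of disjoint unions of intervals is traded for a chain condition on covers, which mentions no particular inverse system and can be checked at the finite stages of a limit. Here we present $\PP$ as a limit of spaces that are far from chainable but carry the desired symmetries, namely cones over zero-dimensional $G$-spaces. The bonding maps are exactly equivariant, and they factor through an interval only approximately. In the language of \cite{Vil21} we obtain:

\begin{thmIntro}[\ref{thm:Compact}]
A compact metrizable group acts faithfully on a unital commutative AI-algebra without nontrivial projections if and only if it is totally disconnected.
\end{thmIntro}

Equivariant inverse limits of $n$-ods are already used in \cite{Lew83} for cyclic groups. The new ingredient is Proposition~\ref{prp:Path}. It provides a path in a finite cone that is almost unchanged, up to reparametrization, by \emph{every} permutation of the legs, and whose images under all surjective relabellings of the legs almost agree.

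We construct this path in Section~\ref{sec:Paths}. In Section~\ref{sec:Mobile} we produce the zero-dimensional $G$-spaces, in Section~\ref{sec:Limit} we form the inverse limit, and in Section~\ref{sec:Groups} we deduce the theorems above.

\section{Preliminaries}

A \emph{compactum} is a nonempty compact metric space, and a \emph{continuum} is a connected compactum. Maps between spaces are continuous. We write $[k]=\{1,\dots,k\}$, and we give $\Homeo(\PP)$ the topology of uniform convergence.

\begin{pgr}\label{pgr:Chain}
A compactum is \emph{almost chainable} if it has open covers $C_1,\dots,C_k$ of arbitrarily small mesh with $C_i\cap C_j=\emptyset$ for $|i-j|\geq2$. A continuum is almost chainable precisely when it is \emph{chainable}: once the empty sets are discarded, connectedness forces consecutive sets to meet. By \cite[Theorem~1]{Vil21}, the following are equivalent for a compactum $X$:
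\begin{enumerate}[(a)]
\item $X$ is almost chainable.
\item For every $\epsilon>0$ there are $\delta>0$ and a map $X\to[0,1]$ under which sets of diameter less than $\delta$ have preimages of diameter less than $\epsilon$.
\item $C(X)$ is an AI-algebra.
\end{enumerate}
For continua, the equivalence of (a) and (b) is classical; see \cite[Chapter~12]{Nad92}.

A continuum is \emph{hereditarily indecomposable} if, whenever two of its subcontinua meet, one contains the other. Such a continuum contains no arc, so every path in it is constant.
\end{pgr}

\begin{pgr}\label{pgr:Crooked}
A map $u\colon Z\to M$ into a metric space is \emph{$\epsilon$-crooked} if for every path $\gamma\colon[0,1]\to Z$ there are $0\leq s\leq t\leq1$ with
\[
d\bigl(u\gamma(s),u\gamma(1)\bigr)\leq\epsilon
\quad\text{and}\quad
d\bigl(u\gamma(t),u\gamma(0)\bigr)\leq\epsilon .
\]
This condition holds for a path if and only if it holds for the reversed path.

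We use the standard fact that for each $\epsilon>0$ there is an $\epsilon$-crooked map $\kappa\colon[0,1]\to[0,1]$ with $\kappa(0)=0$ and $\kappa(1)=1$; see, for example, \cite{LewMin10}. The usual formulation only tests monotone paths, and the general case follows by taking first hitting times.
\end{pgr}

\begin{pgr}
For a zero-dimensional compactum $\Omega$, set
\[
\Cone(\Omega)=(\Omega\times[0,1])/(\Omega\times\{0\}).
\]
This is a continuum. We denote its points by $\langle\omega,r\rangle$ and its vertex by $v$. The \emph{leg} of $\omega$ is the arc $\{\langle\omega,r\rangle\mid r\in[0,1]\}$. A map $c\colon\Omega\to\Omega'$ induces the map $\hat c\langle\omega,r\rangle=\langle c(\omega),r\rangle$ between cones. In particular, an action on $\Omega$ induces an action on $\Cone(\Omega)$.

We write $T_k=\Cone([k])$, with the path metric in which each leg has length one.
\end{pgr}

\begin{lma}\label{lma:Cone}
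Every connected subset of $\Cone(\Omega)\setminus\{v\}$ lies in one leg, and every subcontinuum of $\Cone(\Omega)$ is path-connected.
\end{lma}
\begin{proof}
The first claim holds because $\Omega$ is totally disconnected. For the second, it remains to consider a subcontinuum $C$ containing $v$.

Let $\langle\omega,r\rangle\in C$, and suppose that $\langle\omega,s\rangle\notin C$ for some $0<s<r$. Then $W\times\{s\}$ misses $C$ for some clopen neighbourhood $W$ of $\omega$. Hence $C\cap(W\times[s,1])$ is a nonempty proper clopen subset of $C$, which is impossible. Thus $C$ contains the segment from $v$ to each of its points.
\end{proof}

\begin{pgr}\label{pgr:Groups}
We need two facts on locally compact groups; see \cite{MonZip55}. If such a group is totally disconnected, its compact open subgroups form a neighbourhood basis of the identity (van Dantzig). If it is not, it admits a nontrivial continuous homomorphism from $\mathbb{R}$ (Gleason, Yamabe).
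\end{pgr}

\section{Almost invariant paths in finite cones}\label{sec:Paths}

In this section we construct the path on which the rest of the paper depends. It is a sequence of excursions into the legs of $T_k$. A colouring of $\QQ$ decides which legs are visited, and a slowly decaying weight decides how far. The first ingredient goes back to Skolem \cite{Sko20}.

\begin{lma}\label{lma:Skolem}
Let $a,b\colon\QQ\to[m]$ be functions that take each value on a dense set. Then there is an increasing bijection $\varphi\colon\QQ\to\QQ$ with $b\circ\varphi=a$.
\end{lma}
\begin{proof}
Every nonempty open interval contains points of every colour. Therefore a finite increasing partial bijection that preserves colours can be extended so as to include any given point in its domain or in its range. Do this alternately along an enumeration of $\QQ$.
\end{proof}

\begin{prp}\label{prp:Path}
Let $k\geq m\geq1$ and $\delta>0$. There are paths $\lambda\colon[0,1]\to T_k$ and $\mu\colon[0,1]\to T_m$ such that:
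\begin{enumerate}[(i)]
\item $\lambda(0)=v$, and $\lambda(t_0)=\langle1,1\rangle$ for some $t_0$.
\item For every surjection $c\colon[k]\to[m]$ there is an increasing homeomorphism $h_c$ of $[0,1]$ with
\[
d\bigl(\hat c\lambda(t),\mu h_c(t)\bigr)\leq\delta\quad\text{for all }t\in[0,1].
\]
\end{enumerate}
\end{prp}
\begin{proof}
Choose $\ell\colon\QQ\to[k]$ taking each value on a dense set, and fix a surjection $c_0\colon[k]\to[m]$. For each surjection $c$, Lemma~\ref{lma:Skolem} gives an increasing bijection $\varphi_c$ of $\QQ$ with
\[
c_0\circ\ell\circ\varphi_c=c\circ\ell .
\]

Fix $x_0\in\QQ$ with $\ell(x_0)=1$, and an integer $N\geq1/\delta$. For $x\in\QQ$, let $\|x\|$ be the least number of applications of the bijections $\varphi_c^{\pm1}$ needed to go from $x_0$ to $x$, with $\|x\|=\infty$ if this is impossible. Set
\[
B=\{x\in\QQ\mid\|x\|\leq N\}
\quad\text{and}\quad
\rho(x)=\max\{0,1-\|x\|/N\}.
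\]
Since there are finitely many surjections, $B$ is finite. Moreover, $|\rho(\varphi_c(x))-\rho(x)|\leq\delta$ for all $x$ and $c$.

Take pairwise disjoint nondegenerate closed intervals $I_x\subseteq(0,1)$, for $x\in B$, arranged in the same order as $B$. Let $\tau_x\colon I_x\to[0,1]$ be the tent function that vanishes at the endpoints and equals $1$ at the midpoint. Define
\[
\lambda(t)=
\begin{cases}
\langle\ell(x),\rho(x)\tau_x(t)\rangle&\text{if }t\in I_x\text{ with }x\in B,\\
v&\text{otherwise,}
\end{cases}
\]
and set $\mu=\hat c_0\lambda$. Condition (i) holds with $t_0$ the midpoint of $I_{x_0}$.

To prove (ii), fix $c$ and let $B_c=B\cap\varphi_c^{-1}(B)$. As $\varphi_c$ is increasing, there is an increasing homeomorphism $h_c$ of $[0,1]$ that maps $I_x$ affinely onto $I_{\varphi_c(x)}$ for each $x\in B_c$. For $t\in I_x$ with $x\in B_c$, we have
\[
\hat c\lambda(t)=\langle c\ell(x),\rho(x)\tau_x(t)\rangle
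\quad\text{and}\quad
\mu h_c(t)=\langle c\ell(x),\rho(\varphi_c(x))\tau_x(t)\rangle .
\]
These points lie on the same leg and are at distance at most $\delta$.

Finally, if $\rho(x)>0$ then $\|x\|<N$, so $x$ belongs to both $B_c$ and $\varphi_c(B_c)$. Hence, if $t$ lies in no $I_x$ with $x\in B_c$, then $\lambda(t)=v=\lambda(h_c(t))$. In this case both points in (ii) equal $v$.
\end{proof}

\begin{rmk}
For the cyclic permutations of $[k]$, one can replace $\QQ$ by $\mathbb{Z}$, coloured periodically, and use translations. The path is then a spiral whose radius varies slowly. The advantage of $\QQ$ is that every permutation of the colours is realized by an order automorphism. These automorphisms need not satisfy the relations of the symmetric group, since each of them is applied only once.
\end{rmk}

\section{Mobile actions on zero-dimensional spaces}\label{sec:Mobile}

In this section we isolate the property of a $G$-space that allows us to apply Proposition~\ref{prp:Path} equivariantly, and we show that there are enough spaces with this property.

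\begin{dfn}\label{dfn:Mobile}
Let a topological group $G$ act on a zero-dimensional compactum $\Omega$. We say that $\Omega$ is \emph{mobile} if, for every partition of $\Omega$ into nonempty clopen sets, there are equivariant maps $\pi_1,\dots,\pi_k\colon\Omega\to\Omega$ such that, for every $\omega\in\Omega$, the set $\{\pi_1(\omega),\dots,\pi_k(\omega)\}$ meets each member of the partition.
\end{dfn}

\begin{exa}\label{exa:Profinite}
A metrizable profinite group $G$, acting on itself by left translation, is mobile. Indeed, any clopen partition is refined by the cosets of an open normal subgroup, and one can take the right translations by a set of coset representatives.

A reader who is only interested in compact groups may now go to Section~\ref{sec:Limit}.
\end{exa}

For the rest of this section, $G$ is second countable, totally disconnected and locally compact. We use proper colourings as markers, a familiar technique in Borel combinatorics and symbolic dynamics; see \cite{KST99,GJS16}.

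\begin{pgr}\label{pgr:Omega}
Fix compact open subgroups $K_1\supseteq K_2\supseteq\cdots$ forming a neighbourhood basis of the identity. Fix also symmetric compact open sets $K_1\subseteq D_1\subseteq D_2\subseteq\cdots$ with union $G$ and with $K_1D_nK_1=D_n$.

Let $\Theta_n$ be the graph on $G/K_n$ in which distinct cosets $gK_n$ and $hK_n$ are adjacent when $g^{-1}h\in D_n$. Each vertex has $|D_n/K_n|-1$ neighbours. Let $\Theta_n'$ be the graph on $G/K_n$ with no edges, and let $\Theta$ be the disjoint union of all the $\Theta_n$ and $\Theta_n'$. This is a countable graph on which $G$ acts with compact open vertex stabilizers.

Denote by $\Omega_G$ the set of colourings of $\Theta$ in which adjacent vertices receive different colours, using the colours $1,\dots,|D_n/K_n|$ on $\Theta_n$ and the colours $0,1$ on $\Theta_n'$. Each vertex has fewer neighbours than available colours, so greedy colouring shows that $\Omega_G$ is nonempty. With the product topology it is a zero-dimensional compactum, on which $G$ acts by $(g\omega)(x)=\omega(g^{-1}x)$.
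\end{pgr}

\begin{lma}\label{lma:Free}
The action of $G$ on $\Omega_G$ is free. Further, if a sequence $(g_j)_j$ in $G$ converges uniformly to the identity map of $\Omega_G$, then $g_j\to1$ in $G$.
\end{lma}
\begin{proof}
Given $g\neq1$, choose $n$ with $g\in D_n\setminus K_n$. Then $K_n$ and $g^{-1}K_n$ are adjacent in $\Theta_n$, so $g\omega$ and $\omega$ differ at the vertex $K_n$ for every $\omega$.

For the second claim, fix $n$ and work in $\Theta_n'$. For large $j$ we have $\omega(g_j^{-1}K_n)=\omega(K_n)$ for all $\omega$. Since the colours on $\Theta_n'$ are arbitrary, $g_j\in K_n$.
\end{proof}

\begin{prp}\label{prp:Mobile}
The $G$-space $\Omega_G$ is mobile.
\end{prp}
\begin{proof}
After refining the partition, we may assume that its members are the sets $\{\omega\mid\omega|_E=p\}$, where $E$ is a finite set of vertices and $p$ ranges over the restrictions to $E$ of elements of $\Omega_G$. Let $E'$ consist of $E$ and its neighbours, and let $E''$ consist of $E'$ and its neighbours. Fix an ordering of $E'\setminus E$.

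Given such a $p$ and $\omega\in\Omega_G$, define a colouring $R_p(\omega)$ as follows. It equals $p$ on $E$ and $\omega$ outside $E'$. The vertices of $E'\setminus E$ are then treated in order, each receiving the least colour not already used on a neighbour. No edge joins $E$ to the complement of $E'$, so $R_p(\omega)\in\Omega_G$. Note that $R_p(\omega)|_{E'}$ depends only on $\omega|_{E''}$.

The set $\{g\in G\mid gE''\cap E''\neq\emptyset\}$ is compact. Choose $n$ so large that $D_n$ contains this set and $K_n$ fixes $E''$ pointwise. If two distinct vertices $gK_n,hK_n$ of $\Theta_n$ have the same colour, then $g^{-1}h\notin D_n$, and therefore
\begin{equation}\label{eq:Disjoint}
gE''\cap hE''=\emptyset .
\end{equation}

For each $p$ and each colour $i$ of $\Theta_n$, define $\pi_{p,i}(\omega)$ by
\[
\pi_{p,i}(\omega)(gx)=R_p(g^{-1}\omega)(x)
\quad\text{whenever }x\in E'\text{ and }\omega(gK_n)=i,
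\]
and let it agree with $\omega$ at all other vertices. Here $gK_n$ is regarded as a vertex of $\Theta_n$. The definition is unambiguous by \eqref{eq:Disjoint} and because $K_n$ fixes $E''$ pointwise.

An edge that meets a modified set $gE'$ is contained in $gE''$. On this set, $\pi_{p,i}(\omega)$ agrees with $gR_p(g^{-1}\omega)$, again by \eqref{eq:Disjoint}. Thus $\pi_{p,i}(\omega)\in\Omega_G$. Each vertex lies in $gE'$ for only finitely many cosets $gK_n$, so $\pi_{p,i}$ is continuous. It is equivariant by construction.

Finally, given $\omega$ and $p$, take $i=\omega(K_n)$. Then $\pi_{p,i}(\omega)|_E=p$, so the finitely many maps $\pi_{p,i}$ are as required.
\end{proof}

\begin{prp}\label{prp:Embed}
Every zero-dimensional compactum $Y$ with a free action of $G$ embeds equivariantly in $\Omega_G$.
\end{prp}
\begin{proof}
The stabilizer of a clopen subset of $Y$ is open in $G$. In particular, each $K_n$-orbit has a neighbourhood basis of $K_n$-invariant clopen sets.

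Fix $n$ and put $S=D_n\setminus K_n$, a compact symmetric set with $K_nSK_n=S$. By freeness, $Sy$ is disjoint from $K_ny$ for each $y\in Y$. By compactness, $Y$ has a partition into $K_n$-invariant clopen sets $U_1,\dots,U_r$ with $SU_j\cap U_j=\emptyset$ for each $j$.

Define $\chi_n$ on $U_1,\dots,U_r$ in turn. For $y\in U_j$, let $\chi_n(y)$ be the least positive integer different from all the values $\chi_n(s^{-1}y)$ with $s\in S$ and $s^{-1}y\in U_1\cup\dots\cup U_{j-1}$. By induction, $\chi_n$ is locally constant and $K_n$-invariant. Hence at most $|S/K_n|$ values are excluded at each point, and $\chi_n\leq|D_n/K_n|$. As $S$ is symmetric, $\chi_n(s^{-1}y)\neq\chi_n(y)$ for all $s\in S$ and $y\in Y$.

Next, let $C_1,C_2,\dots$ be a list of all the clopen subsets of $Y$, possibly with repetitions. Choose $n_1<n_2<\cdots$ such that $C_j$ is $K_{n_j}$-invariant. Let $\chi'_{n_j}$ be the indicator function of $C_j$, and let $\chi_n'=0$ for the remaining $n$.

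Send $y$ to the colouring that takes the value $\chi_n(g^{-1}y)$ at $gK_n\in\Theta_n$ and the value $\chi'_n(g^{-1}y)$ at $gK_n\in\Theta_n'$. This defines an equivariant map $Y\to\Omega_G$. It is injective because the sets $C_j$ separate points.
\end{proof}

\section{An equivariant inverse limit}\label{sec:Limit}

In this section we show that every mobile action extends to the pseudo-arc. Throughout, $G$ is a topological group, $\Omega$ is a mobile $G$-space, and $F=\Cone(\Omega)$ carries a compatible metric bounded by $1$. We begin with the bonding maps.

\begin{prp}\label{prp:Bonding}
Let $u\colon F\to M$ be a map into a metric space, and let $\epsilon>0$. There is a map $f\colon F\to F$ such that:
\begin{enumerate}[(i)]
\item $f$ is equivariant and surjective, and it fixes $v$ and each point $\langle\omega,1\rangle$.
\item There are maps $\sigma\colon F\to[0,1]$ and $\nu\colon[0,1]\to M$ with $d(uf(z),\nu\sigma(z))\leq\epsilon$ for all $z\in F$.
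\item $uf$ is $3\epsilon$-crooked.
\end{enumerate}
\end{prp}
\begin{proof}
By uniform continuity, there are a clopen partition $\Omega_1,\dots,\Omega_m$ of $\Omega$ and points $\omega_j\in\Omega_j$ such that
\[
d\bigl(u\langle\omega,r\rangle,u\langle\omega_j,r\rangle\bigr)\leq\epsilon/2
\quad\text{for all }\omega\in\Omega_j\text{ and }r\in[0,1].
\]
Define $\bar u\colon T_m\to M$ by $\bar u\langle j,r\rangle=u\langle\omega_j,r\rangle$. Choose $\delta>0$ such that $\bar u$ sends points at distance at most $\delta$ to points at distance at most $\epsilon/2$.

Take $\pi_1,\dots,\pi_k$ as in Definition~\ref{dfn:Mobile} for this partition. After adding one more map, we may assume that $\pi_1$ is the identity. For $\omega\in\Omega$, define
\[
c_\omega\colon[k]\to[m]\quad\text{by}\quad\pi_i(\omega)\in\Omega_{c_\omega(i)},
\]
and
\[
e_\omega\colon T_k\to F\quad\text{by}\quad e_\omega\langle i,r\rangle=\langle\pi_i(\omega),r\rangle .
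\]
Each $c_\omega$ is surjective, and $\omega\mapsto c_\omega$ is locally constant. The assignment $(\omega,z)\mapsto e_\omega(z)$ is continuous, and we have
\begin{equation}\label{eq:Approx}
d\bigl(ue_\omega(z),\bar u\hat c_\omega(z)\bigr)\leq\epsilon/2
\quad\text{for all }z\in T_k .
\end{equation}

Let $\lambda,\mu,t_0$ and the maps $h_c$ be given by Proposition~\ref{prp:Path} for $k,m,\delta$, and set $\nu=\bar u\mu$. There are only finitely many maps $\nu h_c$, and they are uniformly continuous. Thus, by \ref{pgr:Crooked}, there is a map $\kappa\colon[0,1]\to[0,t_0]$ with $\kappa(0)=0$ and $\kappa(1)=t_0$ such that every $\nu h_c\kappa$ is $\epsilon$-crooked. Define
\[
f\langle\omega,t\rangle=e_\omega\bigl(\lambda\kappa(t)\bigr)
\quad\text{and}\quad
\sigma\langle\omega,t\rangle=h_{c_\omega}\kappa(t).
\]
At $t=0$ these formulas give $v$ and $0$, independently of $\omega$. Hence $f$ and $\sigma$ are well-defined maps on $F$.

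Let us check (i). The map $f$ is equivariant because each $\pi_i$ is. Since $\lambda(t_0)=\langle1,1\rangle$ and $\pi_1$ is the identity, $f$ fixes $\langle\omega,1\rangle$. The image under $f$ of the leg of $\omega$ is therefore a continuum containing $v$ and $\langle\omega,1\rangle$, and so it contains that leg. Thus $f$ is surjective.

Condition (ii) follows from \eqref{eq:Approx}, Proposition~\ref{prp:Path}(ii) and the choice of $\delta$.

By (ii), condition (iii) will follow once we show that $\nu\sigma$ is $\epsilon$-crooked. Its restriction to each leg is $\epsilon$-crooked, by the choice of $\kappa$. Let $\gamma$ be a path in $F$. Reversing it if necessary, we may assume that $\sigma\gamma(0)\leq\sigma\gamma(1)$. If $\gamma$ misses $v$, it lies in one leg and we are done.

Otherwise, let $b$ be the last time at which $\gamma$ visits $v$. By Lemma~\ref{lma:Cone}, $\gamma([b,1])$ lies in one leg. Since $\sigma\gamma(b)=0$, there is $a\in[b,1]$ with $\sigma\gamma(a)=\sigma\gamma(0)$. Crookedness on that leg, applied to $\gamma|_{[a,1]}$, gives $a\leq s\leq t\leq1$ such that $\nu\sigma\gamma(s)$ is within $\epsilon$ of $\nu\sigma\gamma(1)$, and $\nu\sigma\gamma(t)$ is within $\epsilon$ of $\nu\sigma\gamma(a)=\nu\sigma\gamma(0)$. This proves (iii).
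\end{proof}

\begin{thm}\label{thm:Limit}
Let $\Omega$ be a mobile $G$-space. There is an action of $G$ on $\PP$ with the following properties:
\begin{enumerate}[(i)]
\item $\Omega$ embeds equivariantly in $\PP$.
\item There is a fixed point $o$ such that the stabilizer of any $x\neq o$ is contained in the stabilizer of some point of $\Omega$.
\end{enumerate}
\end{thm}
\begin{proof}
We choose maps $f_n\colon F\to F$ recursively. Write $f_{j,n}=f_j\circ\dots\circ f_{n-1}$ for $j<n$, and let $f_{n,n}$ be the identity. Given $f_1,\dots,f_{n-1}$, consider
\[
u_n=(f_{1,n},\dots,f_{n,n})\colon F\to F^n,
\]
where $F^n$ has the maximum metric. Apply Proposition~\ref{prp:Bonding} to $u_n$ and $\epsilon=1/n$ to obtain $f_n$, $\sigma_n$ and $\nu_n$.

Let $X=\varprojlim(F,f_n)$, with projections $p_n$ and metric $\sum_j2^{-j}d(p_j(x),p_j(y))$. The bonding maps are equivariant surjections, so $X$ is a nondegenerate continuum on which $G$ acts coordinatewise. Note that
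\[
u_nf_np_{n+1}=(p_1,\dots,p_n).
\]

\smallskip
\noindent\emph{Claim 1. $X$ is chainable.}

Fix $n$, and choose $\delta>0$ such that $\nu_n$ maps sets of diameter less than $\delta$ to sets of diameter at most $1/n$. Suppose that $\sigma_np_{n+1}(x)$ and $\sigma_np_{n+1}(y)$ differ by less than $\delta$. By Proposition~\ref{prp:Bonding}(ii), we get $d(p_j(x),p_j(y))\leq3/n$ for all $j\leq n$. Hence $x$ and $y$ are at distance at most $3/n+2^{-n}$. The maps $\sigma_np_{n+1}$ therefore witness condition (b) in \ref{pgr:Chain}, which proves the claim.

\smallskip
\noindent\emph{Claim 2. $X$ is hereditarily indecomposable.}

Suppose that $A$ and $B$ are subcontinua with points $z\in A\cap B$, $a\in A\setminus B$ and $b\in B\setminus A$. As $A$ and $B$ are closed, there are $j$ and $\eta>0$ such that
\[
d(p_j(a),p_j(B))>\eta
\quad\text{and}\quad
d(p_j(b),p_j(A))>\eta .
\]
Take $n\geq j$ with $3/n<\eta$. By Lemma~\ref{lma:Cone}, there is a path $\gamma$ in $F$ that runs from $p_{n+1}(a)$ to $p_{n+1}(z)$ inside $p_{n+1}(A)$ during $[0,1/2]$, and then to $p_{n+1}(b)$ inside $p_{n+1}(B)$ during $[1/2,1]$.

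By Proposition~\ref{prp:Bonding}(iii), there are $s\leq t$ such that $f_{j,n+1}\gamma(s)$ is within $3/n$ of $p_j(b)$, and $f_{j,n+1}\gamma(t)$ is within $3/n$ of $p_j(a)$. The first point cannot lie in $p_j(A)$, so $s>1/2$. The second cannot lie in $p_j(B)$, so $t<1/2$. This contradiction proves the claim.

\smallskip
By Bing's theorem \cite{Bin51}, $X$ is homeomorphic to $\PP$. The map
\[
\omega\mapsto(\langle\omega,1\rangle,\langle\omega,1\rangle,\dots)
\]
is an equivariant embedding of $\Omega$ in $X$, which gives (i).

For (ii), let $o=(v,v,\dots)$. Any other point $x$ has a coordinate $\langle\omega,r\rangle$ with $r>0$, and every element of $G$ that fixes $x$ also fixes $\omega$.
\end{proof}

\section{Groups of homeomorphisms of the pseudo-arc}\label{sec:Groups}

We can now prove the results stated in the introduction.

\begin{thm}\label{thm:Main}
Let $G$ be a second countable locally compact group. The following are equivalent:
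\begin{enumerate}[(i)]
\item $G$ is totally disconnected.
\item $G$ acts effectively on $\PP$.
\item $G$ acts on $\PP$ fixing one point and freely on its complement.
\item $G$ is topologically isomorphic to a closed subgroup of $\Homeo(\PP)$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i). By Proposition~\ref{prp:Mobile}, we can apply Theorem~\ref{thm:Limit} to $\Omega_G$. Since $\Omega_G$ is free by Lemma~\ref{lma:Free}, the resulting action satisfies (iii).

This action gives a continuous injective homomorphism $G\to\Homeo(\PP)$. If a sequence $(g_j)_j$ converges uniformly to the identity on $\PP$, then it does so on the copy of $\Omega_G$, and Lemma~\ref{lma:Free} shows that $g_j\to1$. The homomorphism is therefore a topological embedding. Its image is closed, being a Polish subgroup of a Polish group. This proves (iv).

Each of (iii) and (iv) implies (ii). Finally, suppose that (i) fails. By \ref{pgr:Groups}, $G$ has a nontrivial one-parameter subgroup. Since every path in $\PP$ is constant, this subgroup is in the kernel of every action on $\PP$. Hence (ii) fails.
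\end{proof}

\begin{thm}\label{thm:Universal}
Let $G$ be a second countable, totally disconnected, locally compact group. There is an action of $G$ on $\PP$ in which every free action of $G$ on a zero-dimensional compactum embeds equivariantly.
\end{thm}
\begin{proof}
The action in the previous proof contains $\Omega_G$. Now apply Proposition~\ref{prp:Embed}.
\end{proof}

The method also reaches some groups that are not locally compact.

\begin{cor}
Every countable product of second countable, totally disconnected, locally compact groups is topologically isomorphic to a closed subgroup of $\Homeo(\PP)$.
\end{cor}
\begin{proof}
Let $G=\prod_nG_n$ act coordinatewise on $\Omega=\prod_n\Omega_{G_n}$. Any clopen partition of $\Omega$ is refined by a product of partitions of finitely many factors. Taking all products of the corresponding maps from Definition~\ref{dfn:Mobile}, with the identity on the remaining factors, we see that $\Omega$ is mobile. The conclusion of Lemma~\ref{lma:Free} holds coordinatewise, so the proof of Theorem~\ref{thm:Main}(iv) applies.
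\end{proof}

For compact groups, nothing is gained by allowing other chainable continua.

\begin{thm}\label{thm:Compact}
Let $G$ be a compact metrizable group. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is totally disconnected.
\item $G$ acts effectively on some chainable continuum.
\item $G$ has a faithful point-norm continuous action on a unital commutative AI-algebra without nontrivial projections.
\end{enumerate}
\end{thm}
\begin{proof}
By \ref{pgr:Chain} and Gelfand duality, (ii) and (iii) are equivalent. That (i) implies (ii) follows from Example~\ref{exa:Profinite} and Theorem~\ref{thm:Limit}.

Now let $G$ act on a chainable continuum $X$, and suppose that $G$ is not totally disconnected. Let $H$ be the closure of a nontrivial one-parameter subgroup. Then $H$ is compact, connected and abelian. Each orbit $Hx$ is a subcontinuum of $X$, so it is chainable and has the fixed point property \cite{Ham51}. Thus every $h\in H$ fixes a point of $Hx$. As $H$ is abelian, $h$ fixes $x$. Hence $H$ acts trivially, and the action is not effective.
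\end{proof}

\begin{rmk}
The Cuntz semigroup of the AI-algebra $C(\PP)$ is $\Lsc(\PP,\overline{\mathbb{N}})$ by \cite[Theorem~1.1]{Rob13}. It is weakly chainable in the sense of \cite{Vil21}, and $\Homeo(\PP)$ acts faithfully on it. Theorem~\ref{thm:Main} therefore shows that every countable group is a group of automorphisms of $\Cu(C(\PP))$.
\end{rmk}

Our results do not decide which Polish groups embed in $\Homeo(\PP)$. In particular, we do not know whether the group of all permutations of $\mathbb{N}$ does.

\end{document}
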